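\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ED}{\mathrm{ED}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Clause Set Cycles and Quantifier Prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inductive theorem proving, clause set cycles, prefix classes, parameter-free induction}

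\begin{abstract}
Clause set cycles model the cycle detection performed by certain saturation-based inductive theorem provers. Hetzl and Vierling showed that they are contained in $\exists_1$ induction but not in open induction. In this article we close the gap between these bounds. We first show that induction for a class of quantifier prefixes contains clause set cycles if and only if the prefixes have arbitrarily many existential quantifiers. More precisely, in one fixed language and for every $m\geq1$, we give a cycle that is refuted by induction with $m$ existential quantifiers, but not with $m-1$ existential and any number of universal quantifiers. In the presence of addition, a class of prefixes suffices if and only if it is infinite. Secondly, we determine the quantifier-free formulas of linear arithmetic that are provable by clause set cycles, and those provable by parameter-free $\exists_1$ induction. This confirms the conjecture that neither proves $x+(x+x)=(x+x)+x$. Finally, we carry the classification of prefixes over to the n-clause calculus.
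\end{abstract}

\maketitle

\section{Introduction}

An automated inductive theorem prover has to invent its induction formulas, and the formulas it can invent limit what it can prove. It is therefore instructive to compare a prover with first-order theories whose induction scheme is restricted to formulas of a given shape. An upper bound of this kind yields statements that the prover will never establish. A lower bound shows that no method confined to simpler induction formulas can replace it.

Hetzl and Vierling \cite{HV20} made such a comparison for provers that detect cyclic dependencies between derived clauses, such as the n-clause calculus of Kersani and Peltier \cite{KP13}. They abstracted these dependencies to \emph{clause set cycles} and proved two bounds. Every clause set refuted by a clause set cycle is refuted by $\exists_1$ induction \cite[Theorem~2.10]{HV20}, and some such clause set is not refuted by open induction \cite[Theorem~4.6]{HV20}. They also conjectured that cycles do not contain open induction, and proposed the identity $x+(x+x)=(x+x)+x$ as a witness.

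In \cite{HV22} the same authors characterized clause set cycles by a restricted form of the parameter-free $\exists_1$ induction rule. They proved their conjecture with different witnesses, weak cancellation laws such as $x+\zero=x+x\to x=\zero$. They further conjectured that these laws, and the identity above, remain unprovable with the whole parameter-free $\exists_1$ induction scheme \cite[Conjectures~58 and~59]{HV22}. The theories below open induction have since been studied by Hetzl and Weiser \cite{HW25}; see also the thesis \cite{Vie24}. To our knowledge, open induction has remained the largest prefix class known not to contain clause set cycles. The example of \cite{HV20} cannot give much more, since it is refuted by $\forall_1$ induction (Proposition~\ref{prop:upper}).

Our main result, Theorem~\ref{thm:main}, settles the question for all prefix classes: induction for a class of prefixes contains clause set cycles exactly when the number of existential quantifiers in these prefixes is unbounded. So $\exists_1$ is the least prefix class for which the upper bound of \cite{HV20} holds, and neither universal quantifiers nor alternations make up for one missing existential quantifier. In the opposite direction we describe all quantifier-free formulas that cycles, or parameter-free $\exists_1$ induction, prove from the basic axioms of linear arithmetic. We also confirm both conjectures of \cite{HV22} mentioned above.

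We use several known tools. The lower bounds rest on a variant of Henson's generic clique-free graphs \cite{Hen71} and on an asymmetric back-and-forth argument, of the kind used to separate the expressive power of prefix classes \cite{Ros05,He14}. A separation in expressive power does not by itself separate induction schemes, as the equivalence of $\Sigma_1$ and $\Pi_1$ induction in arithmetic shows \cite{HP93}. Proving conservativity by means of existentially closed models is also a standard method; compare \cite{Avi02}.

Section~\ref{sec:prefix} fixes the definitions and gives the upper bounds. In Section~\ref{sec:graphs} we construct a graph with a single large clique, which formulas with few existential quantifiers cannot detect. In Section~\ref{sec:lower} we turn this graph into models of induction and obtain the classification of prefix classes, with and without addition. Section~\ref{sec:linear} treats linear arithmetic, and Section~\ref{sec:nclause} the n-clause calculus.

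\section{Clause Set Cycles and Prefix Classes}\label{sec:prefix}

As in \cite{HV20}, the logic is classical many-sorted first-order logic with equality, and every language has a sort $\nat$ with symbols $\zero$ and $\s$. We write $\num{k}$ for $\s^k\zero$. An $\exists_1$ formula is a block of existential quantifiers followed by a quantifier-free formula, and $\forall_1$ formulas are defined dually. A clause is a universally quantified disjunction of literals, and a clause set is a finite conjunction of clauses. We identify $\forall_1$ formulas with equivalent clause sets. The only free variable of a clause set is a distinguished variable $\eta$ of sort $\nat$, which behaves like a constant in entailments.

\begin{defi}[\cite{HV20}]
A clause set $S(\eta)$ is a \emph{clause set cycle} if $S(\s\eta)\models S(\eta)$ and $S(\zero)\models\bot$. It \emph{refutes} a clause set $R(\eta)$ if, for some $n\in\N$, we have $R(\s^n\eta)\models S(\eta)$ and $R(\num{k})\models\bot$ for all $k<n$.
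\end{defi}

A formula $\varphi(x)$ with no other free variables is \emph{inductive} if $\vdash\varphi(\zero)$ and $\vdash\varphi(x)\to\varphi(\s x)$. The following reformulation is essentially contained in \cite{HV20,HV22}.

\begin{lem}\label{lem:normal}
A clause set $R(\eta)$ is refuted by a clause set cycle if and only if there is an inductive $\exists_1$ formula $\varphi(x)$ with $\vdash\varphi(x)\to\neg R(x)$.
\end{lem}
\begin{proof}
Given $\varphi$, the cycle $\neg\varphi(\eta)$ refutes $R$ with $n=0$. Given $S$ and $n$, let $\varphi(x)$ be an $\exists_1$ form of $\neg S(x)\wedge\bigwedge_{k<n}\neg R(\s^kx)$. Then $\vdash\varphi(\zero)$. Since $\neg S(x)$ implies both $\neg S(\s x)$ and $\neg R(\s^nx)$, the formula $\varphi(x)$ implies $\varphi(\s x)$ and $\neg R(x)$.
\end{proof}

For a class $\Gamma$ of formulas, the theory $I\Gamma$ consists of the universal closures of
\[
\psi(\zero,\vec z)\wedge\forall x\,(\psi(x,\vec z)\to\psi(\s x,\vec z))\to\forall x\,\psi(x,\vec z)
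\]
for $\psi\in\Gamma$. The variables $\vec z$ are called parameters. By $\B$ we denote the theory in the language $\{\zero,\s,\p,+\}$ axiomatized by the universal closures of
\begin{gather*}
\text{(A1)}\ \ \s x\neq\zero,\qquad \text{(A2)}\ \ \p\zero=\zero,\qquad \text{(A3)}\ \ \p\s x=x,\\
\text{(A4)}\ \ x+\zero=x,\qquad \text{(A5)}\ \ x+\s y=\s(x+y).
\end{gather*}

\begin{defi}
A \emph{prefix} is a finite word over $\{\forall,\exists\}$. A set $\Pi$ of prefixes also denotes the class of prenex formulas whose prefix is a subsequence of a member of $\Pi$. We say that $\Pi$ \emph{captures clause set cycles} if $I\Pi\vdash\neg R(\eta)$ for every language and every clause set $R(\eta)$ refuted by a clause set cycle. It captures them \emph{over addition} if the same holds with $\text{(A4)}+\text{(A5)}+I\Pi$ in place of $I\Pi$, for all languages containing $+$.
\end{defi}

Allowing subsequences is harmless, because vacuous quantifiers can be inserted. Part (1) below is the upper bound of \cite{HV20}. Part (2) is the usual argument that derives $\Sigma_1$ induction from $\Pi_1$ induction.

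\begin{prop}\label{prop:upper}
Let $\Pi$ be a set of prefixes.
\begin{enumerate}
\item If the number of existential quantifiers in members of $\Pi$ is unbounded, then $\Pi$ captures clause set cycles.
\item If $\Pi$ is infinite, then $\Pi$ captures clause set cycles over addition.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\varphi$ as in Lemma~\ref{lem:normal}. It suffices to prove $\forall x\,\varphi(x)$. In (1) this is an application of induction to $\varphi$.

In (2) we may assume, by (1), that the number of universal quantifiers is unbounded, so that $\forall_1$ induction is available. Open induction on $x$ gives $\zero+x=x$ and $\s z+x=z+\s x$. Suppose $\neg\varphi(a)$, and let $\chi(x)$ be a $\forall_1$ form of $\forall z\,(z+x=a\to\neg\varphi(z))$. Then $\chi(\zero)$ holds. If $\chi(x)$ and $z+\s x=a$, then $\s z+x=a$, hence $\neg\varphi(\s z)$, hence $\neg\varphi(z)$. Thus $\chi(a)$ follows by induction. Taking $z=\zero$ gives $\neg\varphi(\zero)$, a contradiction.
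\end{proof}

We will prove the converses of both parts. The relevant measure also applies to formulas that are not prenex.

\begin{defi}
The \emph{existential depth} $d(\varphi)$ of a formula in negation normal form is $0$ for literals, and otherwise is given by
\[
d(\varphi\wedge\psi)=d(\varphi\vee\psi)=\max(d(\varphi),d(\psi)),\quad d(\forall z\,\varphi)=d(\varphi),\quad d(\exists z\,\varphi)=d(\varphi)+1.
\]
The existential depth of an arbitrary formula is that of its negation normal form. By $\ED_k$ we denote the class of formulas of existential depth at most $k$.
\end{defi}

Thus $\ED_0$ contains all $\forall_1$ formulas, and $\ED_k$ contains all prenex formulas with at most $k$ existential quantifiers.

\section{Existential Depth and Generic Graphs}\label{sec:graphs}

In this section we provide the combinatorial tool for the lower bounds. Fix $m\geq1$. Graphs are undirected and have no loops, and an $n$-clique is a set of $n$ pairwise adjacent vertices.

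\begin{defi}
A graph $G$ with distinguished vertices $v_0,\dots,v_m$ is \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] The set $K=\{v_0,\dots,v_m\}$ is an $(m+1)$-clique, and it is the only one.
\item[(G2)] If $X$ is a finite set of vertices and $Y\subseteq X$ contains no $m$-clique, then there is a vertex outside $X\cup K$ whose set of neighbors in $X$ is $Y$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:exists}
Generic graphs exist, and every ultrapower of a generic graph is generic.
\end{lem}
\begin{proof}
Let $G_0$ be the complete graph on $K$. Obtain $G_{n+1}$ from $G_n$ by adding, for each $Y\subseteq G_n$ that contains no $m$-clique, a new vertex adjacent exactly to the members of $Y$. A clique of $G_{n+1}$ that contains a new vertex has at most $m$ elements. Hence $\bigcup_nG_n$ satisfies (G1), and it satisfies (G2) by construction. Both conditions are expressed by sets of first-order sentences.
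\end{proof}

Let $G$ be generic, and let $H$ be $G$ with the vertex $v_0$ deleted. Then $H$ has no $(m+1)$-clique. In this section $\pi$ ranges over the isomorphisms from finite induced subgraphs of $G$ onto induced subgraphs of $H$. The \emph{weight} of $\pi$ is $w(\pi)=|K\cap\dom\pi|$. The point of the next lemma is that extending the range costs nothing.

\begin{lem}\label{lem:extend}
\leavevmode
\begin{enumerate}
\item If $w(\pi)<m$ and $u\in G$, there is $\pi'\supseteq\pi$ with $u\in\dom\pi'$ and $w(\pi')\leq w(\pi)+1$.
\item If $u'\in H$, there is $\pi'\supseteq\pi$ with $u'\in\ran\pi'$ and $w(\pi')=w(\pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we may assume $u\notin\dom\pi$. Let $Y$ be the set of neighbors of $u$ in $\dom\pi$. An $m$-clique in $Y$ would, together with $u$, form $K$, and then $w(\pi)\geq m$. So neither $Y$ nor $\pi(Y)$ contains an $m$-clique. By (G2) there is $u'\notin\ran\pi\cup K$ whose set of neighbors in $\ran\pi$ is $\pi(Y)$. In particular $u'\in H$, and we add $u\mapsto u'$ to $\pi$.

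For (2) we may assume $u'\notin\ran\pi$. The set $Y'$ of neighbors of $u'$ in $\ran\pi$ contains no $m$-clique, since $H$ has no $(m+1)$-clique. By (G2) there is $u\notin\dom\pi\cup K$ whose set of neighbors in $\dom\pi$ is $\pi^{-1}(Y')$. We add $u\mapsto u'$ to $\pi$.
\end{proof}

We will apply this to structures built from many copies of $G$ and $H$.

\begin{defi}
Let $\M_1,\M_2$ be structures for the same language. A \emph{$G$-system} from $\M_1$ to $\M_2$ assigns to each $\pi$ an embedding $F_\pi$ of a substructure of $\M_1$ into $\M_2$, such that:
\begin{enumerate}
\item[(S1)] if $\pi\subseteq\pi'$, then $F_\pi\subseteq F_{\pi'}$;
\item[(S2)] for each $a\in\M_1$ there is $u\in G$ such that $a\in\dom F_\pi$ whenever $u\in\dom\pi$;
\item[(S3)] for each $b\in\M_2$ there is $u'\in H$ such that $b\in\ran F_\pi$ whenever $u'\in\ran\pi$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:transfer}
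Let $(F_\pi)$ be a $G$-system from $\M_1$ to $\M_2$. If $w(\pi)+d(\varphi)\leq m$ and $\vec a$ lies in $\dom F_\pi$, then
\[
\M_1\models\varphi(\vec a)\quad\text{implies}\quad\M_2\models\varphi(F_\pi\vec a).
\]
Quantifiers over a sort that is contained in $\dom F_\emptyset$ need not be counted in $d(\varphi)$.
\end{prop}
\begin{proof}
We use induction on $\varphi$ in negation normal form, for all $\pi$ at once. Embeddings preserve literals, and the cases of $\wedge$ and $\vee$ are immediate.

Let $\varphi$ be $\exists z\,\psi$, and let $\M_1\models\psi(\vec a,a)$. If the quantifier is not counted, then $a\in\dom F_\pi$ and the induction hypothesis applies. Otherwise $w(\pi)<m$. By (S2) and Lemma~\ref{lem:extend}(1) there is $\pi'\supseteq\pi$ with $a\in\dom F_{\pi'}$ and $w(\pi')+d(\psi)\leq m$. By the induction hypothesis and (S1), $\M_2\models\psi(F_\pi\vec a,F_{\pi'}a)$.

Let $\varphi$ be $\forall z\,\psi$, and let $b\in\M_2$ have the sort of $z$. By (S3) and Lemma~\ref{lem:extend}(2) there are $\pi'\supseteq\pi$ of the same weight and $a$ with $F_{\pi'}a=b$. Since $\M_1\models\psi(\vec a,a)$, we obtain $\M_2\models\psi(F_\pi\vec a,b)$.
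\end{proof}

\section{Clause Set Cycles and Existential Depth}\label{sec:lower}

We now construct the clause sets that show Proposition~\ref{prop:upper} to be optimal. Let $L_E$ be the one-sorted language with $\zero$, $\s$, a unary function symbol $h$, and a binary predicate symbol $E$. Let
\[
\kappa_m(y_0,\dots,y_m):=\bigwedge_{0\leq i<j\leq m}E(y_i,y_j).
\]

\begin{defi}
For $m\geq1$, the clause set $C_m(\eta)$ consists of the Horn clauses
\begin{gather}
E(h^i\zero,h^j\zero)\qquad(0\leq i<j\leq m),\tag{C1}\\
\forall x\,\forall y\,(E(x,y)\to E(\s x,\s y)),\tag{C2}\\
\forall y_1\dots\forall y_m\,\neg\kappa_m(\eta,y_1,\dots,y_m).\tag{C3}
\end{gather}
\end{defi}

So $\zero$ lies in a clique, the successor function preserves edges, and $\eta$ is claimed to lie in no such clique.

\begin{lem}\label{lem:cycle}
The clause set $C_m(\eta)$ is a clause set cycle, and hence refutes itself. It is also refuted by induction on the formula $\exists y_1\dots\exists y_m\,\kappa_m(x,y_1,\dots,y_m)$.
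\end{lem}
\begin{proof}
Call this formula $\varphi(x)$. Clauses (C1) imply $\varphi(\zero)$, clause (C2) implies $\varphi(x)\to\varphi(\s x)$, and (C3) is $\neg\varphi(\eta)$. Both claims follow.
\end{proof}

Fix a generic graph $G$. We stack copies of $G$ at the levels $i\geq0$ and copies of $H$ at the levels $i<0$.

\begin{defi}
The $L_E$ structure $\M$ has the domain $\{(v,i)\in G\times\Z\mid v\neq v_0\text{ or }i\geq0\}$. We put $\zero=(v_0,0)$ and $\s(v,i)=(v,i+1)$. We put $h(v_j,0)=(v_{j+1},0)$ for $j<m$, and $h(a)=(v_0,0)$ for all other $a$. Finally, $E((u,i),(v,j))$ holds if and only if $i=j$ and $u,v$ are adjacent.
\end{defi}

Clearly $\M$ satisfies (C1) and (C2). It satisfies (C3) for $\eta=(v_1,-1)$, because $H$ has no $(m+1)$-clique.

Throughout the article, a star denotes the ultrapower by a fixed non-principal ultrafilter on $\N$, and $\nu\in\N^*\subseteq\Z^*$ is the class of the sequence $0,1,2,\dots$.

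\begin{prop}\label{prop:model}
$\M\models I\ED_{m-1}$.
\end{prop}
\begin{proof}
Let $d(\varphi)\leq m-1$ and $\vec b\in\M$. Assume that the set defined by $\varphi(x,\vec b)$ contains $\zero$, is closed under $\s$, and omits some element $(v,i)$. This set contains $(v_0,n)$ for all $n\geq0$, so $v\neq v_0$. It omits $(v,j)$ for all $j\leq i$. By \L o\'s's theorem,
\begin{equation}\label{eq:los}
\M^*\models\varphi((v_0,\nu),\vec b)\wedge\neg\varphi((v,-\nu),\vec b).
\end{equation}
The structure $\M^*$ is obtained from $G^*$ and $\Z^*$ by the same definition as $\M$ from $G$ and $\Z$, and $G^*$ is generic. We construct a $G^*$-system from $\M^*$ to itself.

Let $\Delta=\nu+\Z$. Define $\tau\colon\Z^*\to\Z^*$ by
\[
\tau(\nu+j)=-\nu+j,\qquad\tau(k\nu+j)=(k-1)\nu+j\qquad(j\in\Z,\ k\in\Z\setminus\{0,1\}),
\]
and let $\tau$ fix all other elements. Then $\tau$ is a bijection that commutes with $i\mapsto i+1$ and fixes $\Z$ pointwise. It preserves signs outside $\Delta$ and maps $\Delta$ to negative elements. For $(u,i)\in\M^*$ put
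\[
F_\pi(u,i)=\begin{cases}(u,\tau i)&\text{if }i\notin\Delta,\\ (\pi u,\tau i)&\text{if }i\in\Delta\text{ and }u\in\dom\pi.\end{cases}
\]
The values lie in $\M^*$: in the first case the sign of the level is unchanged, and in the second $\pi u\neq v_0$.

The domain of $F_\pi$ contains $\zero$ and is closed under $\s$ and $h$. The map is injective and commutes with $\s$. It commutes with $h$, because it fixes all elements with level in $\Z$ and sends the other elements to elements with level outside $\Z$, where $h$ is constantly $\zero$. It preserves $E$ and $\neg E$, because it sends distinct levels to distinct levels and acts within a level as the identity or as $\pi$. So $F_\pi$ is an embedding.

Conditions (S1) and (S2) are clear. For (S3), consider $(u',\tau i)\in\M^*$. If $i\notin\Delta$, this element lies in $\ran F_\emptyset$. If $i\in\Delta$, then $\tau i<0$, so $u'\neq v_0$, and the element lies in $\ran F_\pi$ whenever $u'\in\ran\pi$.

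Now take $\pi=\{v_0\mapsto v\}$. Then $w(\pi)+d(\varphi)\leq m$. The map $F_\pi$ fixes $\vec b$ and sends $(v_0,\nu)$ to $(v,-\nu)$. Thus Proposition~\ref{prop:transfer} contradicts \eqref{eq:los}.
\end{proof}

Together with Lemma~\ref{lem:cycle} this gives an exact bound.

\begin{thm}\label{thm:depth}
For every $m\geq1$, the $L_E$ clause set $C_m(\eta)$ is refuted by a clause set cycle, and by induction on a formula with $m$ existential quantifiers, but $I\ED_{m-1}\nvdash\neg C_m(\eta)$.
\end{thm}

Already the case $m=1$ strengthens \cite[Theorem~4.6]{HV20} from open induction to $\forall_1$ induction. If all members of $\Pi$ have fewer than $m$ existential quantifiers, then $I\Pi\subseteq I\ED_{m-1}$. With Proposition~\ref{prop:upper}(1) we therefore obtain our main result.

\begin{thm}\label{thm:main}
A set of prefixes captures clause set cycles if and only if the number of existential quantifiers in its members is unbounded.
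\end{thm}

Addition lets us trade existential quantifiers for universal ones. We show next that even true arithmetic does not let us bound their total number. Let $L_\iota$ be the language with sorts $\nat$ and $\iota$, the symbols $\zero$ and $\s$, a constant $c:\iota$, function symbols $g,h:\iota\to\iota$, and predicate symbols $Q:\nat\times\iota$ and $E:\iota\times\iota$.

\begin{defi}
For $m\geq1$, the clause set $D_m(\eta)$ consists of the universal closures, with $\eta$ left free, of
\begin{gather}
Q(\zero,c),\qquad E(h^ic,h^jc)\quad(0\leq i<j\leq m),\tag{D1}\\
Q(x,y)\to Q(\s x,gy),\qquad E(y,z)\to E(gy,gz),\tag{D2}\\
\eta=x\wedge Q(x,y_0)\to\neg\kappa_m(y_0,\dots,y_m).\tag{D3}
\end{gather}
\end{defi}

Let $\varphi(x)$ be $\exists y_0\dots\exists y_m\,(Q(x,y_0)\wedge\kappa_m(y_0,\dots,y_m))$. Then (D1) implies $\varphi(\zero)$, (D2) implies $\varphi(x)\to\varphi(\s x)$, and (D3) is equivalent to $\neg\varphi(\eta)$. So $D_m$ is a clause set cycle.

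\begin{prop}\label{prop:arith}
Extend $L_\iota$ by symbols for any functions and relations on $\N$, and let $T$ be the complete theory of $\N$ with these functions and relations. Let $\Gamma$ be the class of formulas in which quantifiers over $\iota$ are nested at most $m$ deep. Then $T+I\Gamma\nvdash\neg D_m(\eta)$.
\end{prop}
\begin{proof}
Interpret $\nat$ by $\N$ and $\iota$ by $G\times\N$. Put $c=(v_0,0)$ and $g(v,i)=(v,i+1)$, define $h$ and $E$ as in $\M$, and let $Q(i,(v,j))$ hold if and only if $i=j$. This structure satisfies $T$, (D1), (D2), and induction for all formulas. So does its ultrapower $\M_1$, whose sorts are $\N^*$ and $G^*\times\N^*$. Let $\M_2$ be the substructure obtained by deleting all $(v_0,i)$ with $i\notin\N$. Then $\M_2\models T+D_m(\nu)$.

Let $F_\pi$ be the identity on $\N^*$ and on $G^*\times\N$, and put $F_\pi(u,i)=(\pi u,i)$ for $i\notin\N$ and $u\in\dom\pi$. As in the proof of Proposition~\ref{prop:model}, this is a $G^*$-system from $\M_1$ to $\M_2$. Let $\psi(x,\vec z)\in\Gamma$ and $\vec b\in\M_2$. By (S3) and Lemma~\ref{lem:extend}(2) we have $\vec b=F_\pi\vec a$ for some $\vec a$ and some $\pi$ of weight $0$. Quantifiers over $\nat$ need not be counted, so Proposition~\ref{prop:transfer} applies to both $\psi$ and $\neg\psi$. Hence $\psi(x,\vec a)$ in $\M_1$ and $\psi(x,\vec b)$ in $\M_2$ define the same subset of $\N^*$. Induction for this set holds in $\M_1$, and so $\M_2\models I\Gamma$.
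\end{proof}

A finite set of prefixes is contained in such a class $\Gamma$ for large $m$. Combining this with Proposition~\ref{prop:upper}(2), we have shown the following.

\begin{thm}\label{thm:addition}
A set of prefixes captures clause set cycles over addition if and only if it is infinite.
\end{thm}

\section{Clause Set Cycles and Linear Arithmetic}\label{sec:linear}

We turn to the opposite comparison and ask what cycles prove from $\B$. All formulas in this section are in the language $\{\zero,\s,\p,+\}$. A quantifier-free formula $\theta(x)$ is \emph{provable by a cycle} if the clause set $\B\wedge\neg\theta(\eta)$ is refuted by a clause set cycle. By $I\exists_1^-$ we denote induction for $\exists_1$ formulas without parameters. By Lemma~\ref{lem:normal}, every formula provable by a cycle is provable in $\B+I\exists_1^-$.

\begin{defi}
The set $\Lambda(x)$ consists of the formulas
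\[
\p^kx=\zero\vee\s\p^{k+1}x=\p^kx,\qquad\s^{k+1}x\neq x,\qquad\num{k}+x=\s^kx\qquad(k\in\N).
\]
We write $\lambda_n(x)$ for the conjunction of those with $k\leq n$, and $\B_\Lambda$ for $\B+\{\forall x\,\lambda_n(x)\mid n\in\N\}$. An element of a model of $\B$ is \emph{regular} if it satisfies $\Lambda$.
\end{defi}

\begin{lem}\label{lem:lambda}
The theory $\B$ proves $\lambda_n(\zero)$ and $\lambda_n(x)\to\lambda_n(\s x)$.
\end{lem}
\begin{proof}
The three formulas hold at $\zero$ by (A2), (A1) and (A4), respectively. By (A3), the first holds at $\s x$ for $k=0$, and for $k>0$ it is equivalent to the formula with index $k-1$ at $x$. The second passes from $x$ to $\s x$ because $\s$ is injective by (A3). The third does so by (A5).
\end{proof}

We will see that nothing else is gained from parameter-free $\exists_1$ induction. In a model of $\B$, the values of the numerals form a copy of $\N$, the standard elements. They are regular.

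Let $a$ be regular and non-standard. If $k$ were least with $\p^ka=\zero$, the first kind of formula in $\Lambda$ would give $a=\num{k}$. Hence $\p^ka\neq\zero$ and $\s\p^{k+1}a=\p^ka$ for all $k$. Put $a_i=\s^ia$ and $a_{-i}=\p^ia$ for $i\geq0$. Then $\s a_i=a_{i+1}$ and $\p a_{i+1}=a_i$ for all $i\in\Z$, and all $a_i$ are non-standard. They are pairwise distinct by the second kind of formula. The third kind, with (A5) and the injectivity of $\s$, gives $\num{k}+a_i=a_{i+k}$ for all $i\in\Z$. We call $\{a_i\mid i\in\Z\}$ the \emph{line} of $a$.

The key observation is that $\B_\Lambda$ does not relate the functions $v\mapsto u+v$ for different non-standard $u$.

\begin{lem}\label{lem:union}
Let $\M_1,\M_2$ be models of $\B$ whose intersection consists of the standard elements and at most one common line, and suppose that $\zero,\s,\p$ agree on the intersection. Let $X_i\subseteq\M_i$ with $X_1\cap X_2\subseteq\N$. Then $\M_1\cup\M_2$ carries a model of $\B$ whose $\zero,\s,\p$ extend those of each $\M_i$, and in which $u+v=u+_iv$ for $u\in X_i$ and $v\in\M_i$. Here $+_i$ is the addition of $\M_i$. If both $\M_i$ satisfy $\B_\Lambda$, so does the new model.
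\end{lem}
\begin{proof}
Axioms (A1)--(A3) are inherited. For standard $u$, put $u+v=u+_iv$ whenever $v\in\M_i$. This is well defined, since both sums equal $\s^uv$ on the intersection. For non-standard $u$, choose $i$ with $u\in\M_i$, in such a way that $u\in X_i$ if $u\in X_1\cup X_2$. Put
\[
u+v=\begin{cases}u+_iv&\text{if }v\in\M_i,\\ v&\text{otherwise.}\end{cases}
\]
Then (A4) holds. The set $\M_i$ is closed under $\s$, and so is its complement, because $\s v\in\M_i$ implies $v=\p\s v\in\M_i$. Hence (A5) holds. The formulas of $\Lambda$ involve only $\zero,\s,\p$ and sums with a standard left argument, so regularity is inherited.
\end{proof}

It follows that any two existential properties of regular non-standard elements can be realized on the same line.

\begin{prop}\label{prop:glue}
For $i=1,2$, let $\varphi_i(x)$ be an $\exists_1$ formula that holds at a regular non-standard element of a model $\M_i$ of $\B$. Then, for some $n\in\N$, the sentence
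\[
\exists x\,(\varphi_1(x)\wedge\varphi_2(\s^nx))
\]
holds in a model of $\B$. If both $\M_i$ satisfy $\B_\Lambda$, it holds in a model of $\B_\Lambda$.
\end{prop}
\begin{proof}
Let $\M_1\models\varphi_1(a)$ and $\M_2\models\varphi_2(b)$, with $a,b$ regular and non-standard. Fix witnesses for the quantifiers, and let $X_i$ be the finite set of values of all subterms occurring in $\varphi_i$. Choose $r$ such that $a_j\notin X_1$ and $b_j\notin X_2$ whenever $|j|>r$, and let $n=2r+1$. Rename elements so that the two models share exactly the standard elements and these two lines, with $b_j=a_{j+n}$. Then $X_1\cap X_2\subseteq\N$. In the model of Lemma~\ref{lem:union}, every subterm of $\varphi_i$ keeps its value, by induction on the subterm. So $\varphi_1(a)$ and $\varphi_2(b)$ hold there, and $b=\s^na$.
\end{proof}

We can now describe the strength of cycles and of the parameter-free scheme.

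\begin{thm}\label{thm:cycles}
A quantifier-free formula $\theta(x)$ is provable by a cycle if and only if $\B+\Lambda(\eta)\vdash\theta(\eta)$.
\end{thm}
\begin{proof}
Suppose $\B+\Lambda(\eta)\vdash\theta(\eta)$. Then $\B\vdash\lambda_n(x)\to\theta(x)$ for some $n$. The formula $\B\to\lambda_n(x)$ is equivalent to an $\exists_1$ formula, is inductive by Lemma~\ref{lem:lambda}, and implies $\B\to\theta(x)$. Now Lemma~\ref{lem:normal} applies.

Conversely, let $\varphi(x)$ be an inductive $\exists_1$ formula with $\B\vdash\varphi(x)\to\theta(x)$. Suppose that $\theta$ fails at a regular element of a model of $\B$. This element is non-standard, since $\varphi$ holds at all standard elements. Moreover, $\varphi$ holds at the regular non-standard element $\nu$ of $\N^*$. By Proposition~\ref{prop:glue}, some model of $\B$ has an element $a$ with $\varphi(a)$ and $\neg\theta(\s^na)$. But $\varphi(a)$ implies $\varphi(\s^na)$ and hence $\theta(\s^na)$, a contradiction.
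\end{proof}

\begin{thm}\label{thm:scheme}
The theories $\B+I\exists_1^-$ and $\B_\Lambda$ prove the same $\forall_1$ sentences.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:lambda}, $\B+I\exists_1^-$ proves $\B_\Lambda$. A model of $\B_\Lambda$ is called existentially closed if it satisfies every $\exists_1$ formula with parameters from it that holds in some extension satisfying $\B_\Lambda$. Since $\B_\Lambda$ is universal, each of its models embeds into an existentially closed one \cite[Section~8.2]{Hod93}. A false $\forall_1$ sentence remains false in extensions. So it suffices to show that every existentially closed model $\M_0$ of $\B_\Lambda$ satisfies $I\exists_1^-$.

Let $\varphi(x)$ be an $\exists_1$ formula that defines in $\M_0$ a set containing $\zero$ and closed under $\s$, and suppose $\M_0\models\neg\varphi(a)$. Then $a$ is non-standard, and $\varphi(a)$ is inconsistent with $\B_\Lambda$ and the diagram of $\M_0$. By compactness there is an $\exists_1$ formula $\psi(x)$ with
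\[
\M_0\models\psi(a)\qquad\text{and}\qquad\B_\Lambda\vdash\psi(x)\to\neg\varphi(x).
\]
Since $\varphi$ holds at all standard elements of $\M_0$, it holds at the non-standard element $\nu$ of $\M_0^*$. By Proposition~\ref{prop:glue}, some model $\M'$ of $\B_\Lambda$ satisfies $\exists x\,(\varphi(x)\wedge\psi(\s^nx))$ for some $n$.

Apply Lemma~\ref{lem:union} to $\M_0$ and a copy of $\M'$ that shares only the standard elements with it, taking the whole domains for $X_1,X_2$. This gives a model of $\B_\Lambda$ that has both as substructures. As $\M_0$ is existentially closed, it has an element $b$ with $\varphi(b)$ and $\psi(\s^nb)$. Closure under $\s$ gives $\varphi(\s^nb)$, contradicting the choice of $\psi$.
\end{proof}

The identity proposed in \cite{HV20} is now easily handled.

\begin{cor}\label{cor:identity}
$\B+I\exists_1^-\nvdash x+(x+x)=(x+x)+x$. In particular, this identity is not provable by a cycle.
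\end{cor}
\begin{proof}
Take $\N$ together with one line. Put $u+v=\s^vu$ if $v$ is standard, $u+v=\s^uv$ if $u$ is standard, and $u+v=\s v$ if neither is. This is a model of $\B_\Lambda$. For non-standard $a$ we have $a+(a+a)=\s\s a$ and $(a+a)+a=\s a$. Apply Theorem~\ref{thm:scheme}.
\end{proof}

On the other hand, the identity follows from $\B$ by one induction on $y$ in the atom $x+(x+y)=(x+x)+y$. With Theorem~\ref{thm:depth} we see that, for every $k$, clause set cycles are incomparable with induction for any class between the atoms and $\ED_k$.

The weak cancellation laws of \cite{HV22} are
\begin{equation}\label{eq:cancel}
nx+\num{(m-n)k}=mx\to x=\num{k}\qquad(k\in\N,\ 0<n<m),
\end{equation}
where $nx$ is the sum of $n$ copies of $x$. They remain unprovable even if addition is assumed to be commutative and associative. Our model is a variant of the models with non-zero idempotents used in \cite{HV22}.

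\begin{prop}\label{prop:cancel}
None of the formulas \eqref{eq:cancel} is provable from $\B+I\exists_1^-$ and the commutativity and associativity of $+$.
\end{prop}
\begin{proof}
Let $W=\{(l,z)\in\N\times\Z\mid l>0\text{ or }z\geq0\}$, with $\zero=(0,0)$ and
\[
\s(l,z)=(l,z+1),\qquad(l,z)+(l',z')=(\max(l,l'),z+z').
\]
Let $\p\zero=\zero$, and $\p(l,z)=(l,z-1)$ otherwise. Then $W\models\B$, addition is commutative and associative, and \eqref{eq:cancel} fails at $(1,k)$.

Let $\varphi(x)$ be an $\exists_1$ formula that defines in $W$ a set containing $\zero$ and closed under $\s$. This set contains all $(0,z)$. It remains to find, for given $l\geq1$ and $z_0\in\Z$, some $z\leq z_0$ with $W\models\varphi((l,z))$. We have $W^*\models\varphi((0,\nu))$. Fix witnesses, and let the finite set $X\subseteq W^*$ consist of $(0,\nu)$ and the values of all subterms occurring in $\varphi$. We move $X$ into $W$, one coordinate at a time.

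Let $A\subseteq\Z^*$ be the group generated by $1$ and the second coordinates of $X$. The quotient $A/\Z$ is finitely generated and torsion-free, so $A\cong\Z\oplus\Z^r$, with $r\geq1$ since $\nu\in A$. Homomorphisms $f\colon A\to\Z$ that fix $\Z$ correspond to points of $\Z^r$, and for $a\in A\setminus\Z$ the value $f(a)$ is a non-constant affine function of this point. Finitely many hyperplanes do not cover the integer points of a half-space. So we can choose $f$ injective on the second coordinates of $X$, with $f(\nu)\leq z_0$.

For $u\in W^*$, let $\rho(u)=-1$ if $u$ is standard, and let $\rho(u)$ be the first coordinate of $u$ otherwise. Then $\rho(\s u)=\rho(\p u)=\rho(u)$ and $\rho(u+v)=\max(\rho(u),\rho(v))$. Choose a strictly increasing map $e$ from the finite set $\rho(X)\cup\{-1\}$ to $\N$ with $e(-1)=0$ and $e(0)=l$.

Send each $u\in X$, with second coordinate $z$, to $(e(\rho(u)),f(z))$. This map is injective. It fixes standard elements and sends the others to elements of $W$ with positive first coordinate. It therefore commutes with $\zero,\s,\p,+$ whenever the arguments and the value lie in $X$. Hence $W\models\varphi((l,f(\nu)))$.
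\end{proof}

\section{Consequences for the n-Clause Calculus}\label{sec:nclause}

In this section we show that Theorem~\ref{thm:main} already holds for the restricted clause sets handled by the n-clause calculus. We use the version of the calculus given in \cite[Section~5]{HV20}. There the only function symbols with values in $\nat$ are $\zero$ and $\s$. An n-clause consists of constraints $\eta\neq t$ and of equations and disequations between terms of the other sorts. For an n-clause set $S$, the set $S{\downarrow_j}$ is obtained by replacing each constraint $\eta\neq t$ with $\eta\neq\s^jt$.

An n-clause set $R$ is \emph{refuted by a cycle} if there are $i\geq0$, $j\geq1$ and $S\subseteq R$ such that
\[
R\vdash\eta\neq\num{k}\quad(k<i),\qquad S\vdash\eta\neq\num{k}\quad(i\leq k<i+j),\qquad S\vdash S{\downarrow_j}.
\]
Every such $R$ is refuted by a clause set cycle \cite[Proposition~5.5]{HV20}.

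We regard $D_m(\eta)$ as an n-clause set by reading $Q(x,y)$ and $E(y,z)$ as $q(x,y)=c$ and $e(y,z)=c$, where $q$ and $e$ are function symbols with values in $\iota$.

\begin{prop}\label{prop:nclause}
The n-clause set $D_m(\eta)$ is refuted by a cycle, and $I\ED_{m-1}\nvdash\neg D_m(\eta)$.
\end{prop}
\begin{proof}
Clauses (D1) and (D3) give $\eta\neq\zero$. Clauses (D2) and (D3) give
\[
\eta=\s x\wedge Q(x,y_0)\to\neg\kappa_m(y_0,\dots,y_m),
\]
so $D_m\vdash D_m{\downarrow_1}$. Thus $i=0$, $j=1$ and $S=D_m$ satisfy the definition.

For the second claim we merge the sorts, as in \cite[Proposition~5.7]{HV20}. Interpret both sorts by copies of the structure $\M$ of Section~\ref{sec:lower}. Interpret $c$ as $\zero$, $g$ as $\s$, $Q$ as equality between the copies, and $h$ and $E$ as in $\M$. Let $q$ and $e$ take the value $c$ where the corresponding relation holds, and the value $hc\neq c$ elsewhere. This structure satisfies $D_m(\eta)$ for $\eta=(v_1,-1)$. The symbols $q$ and $e$ can be eliminated from any atom by quantifier-free case distinctions. So every formula translates into an $L_E$ formula of the same existential depth, and $I\ED_{m-1}$ holds by Proposition~\ref{prop:model}.
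\end{proof}

With Proposition~\ref{prop:upper}(1) we obtain the following strengthening of \cite[Corollary~5.8]{HV20}.

\begin{cor}
Let $\Pi$ be a set of prefixes. Then $I\Pi$ refutes all n-clause sets that are refuted by a cycle if and only if the number of existential quantifiers in members of $\Pi$ is unbounded.
\end{cor}

\section{Conclusion}

We have determined which prefix classes of induction contain clause set cycles. In general one needs arbitrarily many existential quantifiers, and over addition one needs arbitrarily many quantifiers of either kind. So the upper bound of $\exists_1$ induction cannot be lowered to any smaller prefix class, either for clause set cycles or for the n-clause calculus.

This strength depends on what the clause set supplies. From the basic axioms of linear arithmetic, a cycle proves only those quantifier-free formulas that follow from $\Lambda(\eta)$. The whole parameter-free $\exists_1$ scheme adds only the possibility of using $\Lambda$ at other elements.

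Two questions remain. The lower bound in Theorem~\ref{thm:addition} uses a second sort, and we do not know whether it holds in one-sorted languages with addition. Moreover, Proposition~\ref{prop:cancel} treats only particular formulas. It would be interesting to have a complete description, in the style of Theorem~\ref{thm:scheme}, when commutativity and associativity are assumed or when multiplication is added.

\end{document}
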